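# Sharp pointwise bounds for functions of the Laplacian on noncompact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the kernel of the spectral measure of the Laplacian on any symmetric space of noncompact type. The estimate is uniform in the frequency and in the space variable, walls included, and it is attained on every dyadic frequency interval. It gives the optimal form of a theorem of Kuznetsova and Song. It also proves their conjecture on the $L^1$ growth of wave kernels of the distinguished Laplacian. The main step extends the Anker–Ji heat kernel bound, without loss, to complex times with $|\arg z|<\pi$.

## 1. Introduction

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre. We identify $\mathfrak a$ with its dual and write $\alpha(H)=\langle\alpha,H\rangle$. Let $\Sigma^+\supset\Sigma_0^+\supset\Pi$ be the positive, positive indivisible and simple roots, and let $m_\alpha$ be the multiplicities. Let $W$ be the Weyl group, $\mathfrak a^+$ the open positive chamber, and $\rho=\frac12\sum_{\Sigma^+}m_\alpha\alpha$. Put
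$$n=\dim G/K,\quad l=\dim\mathfrak a,\quad d=|\Sigma_0^+|,\quad \nu=l+2d,\quad n_\alpha=m_\alpha+m_{2\alpha}.$$
Then $\sum_{\Sigma_0^+}n_\alpha=n-l$. Products over $\alpha$ run over $\Sigma_0^+$ unless $\Sigma^+$ is indicated. We write $K$-biinvariant functions as functions of $H\in\overline{\mathfrak a^+}$. Constants in $\lesssim$ and $\asymp$ depend only on $G$ unless stated otherwise.

Let $D=(-\Delta-|\rho|^2)^{1/2}$. The convolution kernel of $m(D)$ is
$$k_m(H)=C_0\int_{\mathfrak a}m(|\lambda|)\varphi_\lambda(H)|\mathbf c(\lambda)|^{-2}d\lambda=\int_0^\infty m(r)E(r,H)\,dr\tag{1.1}$$
whenever the first integral converges absolutely at $H=0$. Here $E$, obtained by passing to polar coordinates, is the kernel of the spectral measure of $D$.

Let $L$ be the distinguished Laplacian on $S=AN$, as in [KS1]. The kernel of $m(\sqrt L)$ is $k_m^L=e^{\rho(\log a)}k_m$, where $a$ is the $A$-component. With left Haar measure on $S$,
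$$\|k^L_m\|_\infty=\sup_He^{\rho(H)}|k_m(H)|,\qquad \|k_m^L\|_{1}=\int_G|k_m|\,\varphi_0\,dg;\tag{1.2}$$
see [KS1, Lemma 4.2] and [CGHM].

### Previous results

The main theorem of Kuznetsova and Song [KS1] states that
$$|k_m(H)|\lesssim e^{-\rho(H)}\int_{\mathfrak a}|m(|\lambda|)|\,(1+|\lambda|)^{n-l+6d+1}d\lambda.\tag{1.3}$$
They also bound $\limsup_{H\to\infty}e^{\rho(H)}|k_m(H)|$ by the same integral with exponent $n-l$. The strongest related results that I know in general rank are the following.

* Brumley, Marshall, Matz and Peterson [BMMP, Theorem 2.4] prove, with an unspecified exponent $a$, that for real $\lambda$
$$|\varphi_\lambda(H)|\lesssim(1+|\lambda|)^ae^{-\rho(H)}\sum_{w\in W}\prod_\alpha\min\big(1+\alpha(H),\,1+|\alpha(w\lambda)|^{-1}\big).$$
Inserted in (1.1), this gives (1.3) with a weight $|\lambda|^d(1+|\lambda|)^{a'}$. The sharp high-frequency bounds of [M, HHH] require bounded $H$ and regular spectral directions.
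* For $m(r)=e^{itr}\psi(r)$, $l\ge2$ and large $t$, Kuznetsova and Song [KS2] prove that $e^{\rho(H)}|k_m(H)|\lesssim t^{-(l-1)/2}(\log t)^d$ for $|H|\le 3t$, and that
$$\|k_m^L\|_1\lesssim t^{(\nu-1)/2}(\log t)^{3d+3+(3l+1)/2}.$$
They conjecture that the power $(\nu-1)/2$ is optimal. They also report an upper bound without logarithm for $\cos(tr)e^{-r^2}$, due to Gadziński. For $ax+b$ groups, sharp results are in [MT, AKRZ].
* The heat kernel is known up to constants for real time [AJ, AO]. The Schrödinger kernel bound of [AMPVZ] is sharp in time but loses a power of $1+|H|$.

In rank one and for complex $G$, explicit formulas for $\varphi_\lambda$ are available. The contribution of this paper is the general case.

### New results

Define
$$M(r,H)=\varphi_0(H)\,\frac{r^{\nu-1}}{(1+r|H|)^{(\nu-1)/2}}\prod_\alpha\Big(1+\frac{r^2(1+\alpha(H))}{1+r|H|}\Big)^{n_\alpha/2-1}.$$
This function is explicit up to constants, by (2.2) below.

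**Theorem 1.** The following hold uniformly in $H\in\overline{\mathfrak a^+}$ and $r,R>0$.

(a) One can write $E(r,H)=\operatorname{Re}\big(e^{ir|H|}b(r,H)\big)$ with $|\partial_r^jb(r,H)|\le C_jr^{-j}M(r,H)$ for all $j\ge0$. In particular,
$$|k_m(H)|\lesssim\int_0^\infty|m(r)|\,M(r,H)\,dr.\tag{1.4}$$

(b) $\displaystyle\int_R^{2R}|E(r,H)|\,dr\asymp\int_R^{2R}M(r,H)\,dr$.

Thus, for every $H$ and $R$, the two sides of (1.4) are comparable when $m=\mathbf 1_{[R,2R]}\operatorname{sgn}E(\cdot,H)$.

**Theorem 2 (optimal form of (1.3)).** Suppose that $\int_{\mathfrak a}|m(|\lambda|)|\,|\lambda|^d(1+|\lambda|)^{n-l-d}d\lambda<\infty$. Then
$$|k_m(H)|\lesssim e^{-\rho(H)}\int_{\mathfrak a}|m(|\lambda|)|\,\frac{|\lambda|^d(1+|\lambda|)^{n-l-d}}{(1+|\lambda||H|)^{(l-1)/2}}\,d\lambda,\tag{1.5}$$
and $e^{\rho(H)}k_m(H)\to0$ as $H\to\infty$.

Conversely, let $v\ge0$ be locally integrable on $(0,\infty)$. Suppose that $\|k_m^L\|_\infty\le\int_{\mathfrak a}|m(|\lambda|)|v(|\lambda|)d\lambda$ for all bounded $m$ with compact support in $(0,\infty)$. Then $v(r)\gtrsim r^d(1+r)^{n-l-d}$ almost everywhere.

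So the loss $6d+1$ in (1.3) disappears, the upper limit is zero, and there is additional spatial decay when $l\ge2$.

**Theorem 3 (waves).** Let $0\not\equiv\psi\in C^\infty([0,\infty))$ satisfy $|\psi^{(j)}(r)|\le C_j(1+r)^{-\kappa-j}$ for all $j\ge0$. For $t\in\mathbb R$, let $k_t$ and $k_t^L$ be the kernels associated with $m(r)=e^{itr}\psi(r)$. The following hold with constants depending on $G$ and $\psi$.

(a) If $\kappa>n$, then $\|k_t^L\|_\infty\asymp(1+|t|)^{-(l-1)/2}$, and
$$|k_t(H)|\lesssim e^{-\rho(H)}(1+|t|+|H|)^{-(l-1)/2}\big(1+\big||H|-|t|\big|\big)^{-(\nu+1)/2}.$$

(b) If $\kappa>(n-1)/2$, then $\|k_t^L\|_1\asymp(1+|t|)^{(\nu-1)/2}$.

For these symbols, this removes the logarithms of [KS2] and proves the conjecture quoted above.

These theorems come from an estimate for the kernel $p_t$ of $e^{-tD^2}$. Put
$$Q(t,H)=\varphi_0(H)\,t^{-\nu/2}\prod_\alpha\Big(1+\frac{1+\alpha(H)}t\Big)^{n_\alpha/2-1}.$$

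**Theorem 4 (complex time).** The function $t\mapsto p_t(H)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$. For every $\Theta<\pi$,
$$|p_z(H)|\le C_\Theta\, Q(|z|,H)\,\big|e^{-|H|^2/(4z)}\big|\qquad(|\arg z|\le\Theta,\ H\in\overline{\mathfrak a^+}).$$
In particular, the Schrödinger kernel satisfies $|p_{it}(H)|\lesssim Q(|t|,H)$. Moreover, $\int_T^{2T}|p_{it}(H)|dt\asymp TQ(T,H)$ for all $T>0$ and all $H$.

**Method.** When $\pi/2<\arg z<\pi$, the contour in the inversion formula can be rotated to pass through the saddle point. Taking absolute values then loses nothing, so only *positive* spherical functions have to be estimated. The Phragmén–Lindelöf principle supplies the remaining directions, including imaginary time.

Several ideas are borrowed. The use of positivity in the Cherednik system is due to Schapira [S]. Proposition 3.2 is in the spirit of the estimates that Graczyk and Sawyer [GS] conjectured and proved in type $A$. Phragmén–Lindelöf arguments for heat kernels in $\operatorname{Re}z>0$ go back to Davies [D]. The frequency decomposition for waves follows the pattern of [MT].

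## 2. Preliminaries

Put $q_\alpha(s)=s(1+s)^{n_\alpha/2-1}$ for $s\ge0$. This function is increasing, and $q_\alpha(as)\le a^{n_\alpha}q_\alpha(s)$ for $a\ge1$. The radial density of Haar measure is a constant multiple of
$$\delta(H)=\prod_{\alpha\in\Sigma^+}(2\sinh\alpha(H))^{m_\alpha}\asymp e^{2\rho(H)}\prod_\alpha\Big(\frac{\alpha(H)}{1+\alpha(H)}\Big)^{n_\alpha}.\tag{2.1}$$

We use the following published results. For (F1)–(F3), see [H, Chapter IV].

**(F1) Harish-Chandra's integral and Kostant convexity.** The function $\varphi_\lambda(H)$ is entire and $W$-invariant in $\lambda$. It equals $\int e^{i\langle\lambda,Y\rangle}d\omega_H(Y)$, where $\omega_H$ is a positive measure on the convex hull of $WH$. Hence $|\varphi_\lambda|\le\varphi_{i\operatorname{Im}\lambda}$, and $\varphi_{-i\mu}(H)\le e^{\mu(H)}\varphi_0(H)$ for $\mu,H\in\overline{\mathfrak a^+}$.

**(F2) The Gindikin–Karpelevich formula, with Stirling's formula.** We have $\mathbf c(-i\mu)=\text{const}\cdot\prod_\alpha c_\alpha(\alpha(\mu))$, where $c_\alpha$ depends only on $|\alpha|$, $m_\alpha$ and $m_{2\alpha}$. The function $1/c_\alpha$ is holomorphic near $0$ and off the negative real axis. It satisfies $|c_\alpha(s)|^{-1}\asymp_\varepsilon q_\alpha(|s|)$ for $|\arg s|\le\pi-\varepsilon$.

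**(F3) Harish-Chandra's expansion.** For $\mu$ outside a countable union of hyperplanes and $H\in\mathfrak a^+$,
$$\varphi_{-i\mu}(H)=\sum_{w\in W}\mathbf c(-iw\mu)e^{\langle w\mu-\rho,H\rangle}\sum_{\eta\in\mathbb Z_{\ge0}\Pi}\Gamma_\eta(w\mu)e^{-\eta(H)},$$
with absolute convergence. Here $\Gamma_0=1$, $\Gamma_\eta=0$ for $\eta\notin\mathbb Z_{\ge0}\Pi$, and
$$\langle\eta,\eta-2\mu\rangle\Gamma_\eta(\mu)=2\sum_{\alpha\in\Sigma^+}m_\alpha\sum_{j\ge1}\langle\eta+\rho-2j\alpha-\mu,\alpha\rangle\,\Gamma_{\eta-2j\alpha}(\mu).$$

**(F4) Ground state and heat kernel** ([A]; [AJ, AO]). For all $H\in\overline{\mathfrak a^+}$ and $t>0$,
$$\varphi_0(H)\asymp e^{-\rho(H)}\prod_\alpha(1+\alpha(H)),\tag{2.2}$$
$$p_t(H)\asymp Q(t,H)\,e^{-|H|^2/(4t)}.\tag{2.3}$$
By (2.1) and (2.2), on $\mathfrak a^+$ we have
$$\delta(H)^{1/2}\varphi_0(H)\asymp\prod_\alpha q_\alpha(1/\alpha(H))^{-1}.\tag{2.4}$$

**(F5) Opdam's function.** For $\mu\in\mathfrak a$ there is a real analytic function $G_\mu>0$ on $\mathfrak a$ such that $\varphi_{-i\mu}(H)=|W|^{-1}\sum_wG_\mu(wH)$ and, for all $\xi\in\mathfrak a$ and regular $x$,
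$$\partial_\xi G_\mu(x)+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha\,\alpha(\xi)}{1-e^{-2\alpha(x)}}\big(G_\mu(x)-G_\mu(s_\alpha x)\big)=\langle\mu+\rho,\xi\rangle G_\mu(x).$$
This is [O, Theorem 3.15] for the root system $2\Sigma$ with multiplicities $k_{2\alpha}=m_\alpha/2$. The identification with spherical functions is in [HS, Part I, Chapter 5]. Positivity is [S, Lemma 3.1].

### Elementary consequences

Directly from the definitions,
$$M(r,H)=r^{-1}(1+r|H|)^{1/2}\,Q\Big(\frac{1+r|H|}{r^2},H\Big).\tag{2.5}$$
Both $Q$ and $M$ are *moderate*: multiplying the first variable by $a>0$ changes them by a factor at most $\max(a,1/a)^{C}$, uniformly in $H$. Also, for each fixed $N>0$,
$$M(r,H)\asymp_N\varphi_0(H)\,r^{\nu-1}(1+r)^{n-\nu}\qquad(r|H|\le N).\tag{2.6}$$

Let $P(\lambda)=1/(\mathbf c(\lambda)\mathbf c(-\lambda))$, which equals $|\mathbf c(\lambda)|^{-2}$ on $\mathfrak a$. By (F2), for $\lambda\in\mathfrak a$ the function $r\mapsto P(r\lambda)$ is holomorphic in $\operatorname{Re}r>0$, and
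$$|P(r\lambda)|\asymp_\varepsilon\prod_\alpha q_\alpha(|r\alpha(\lambda)|)^2\qquad(|\arg r|\le\tfrac\pi2-\varepsilon).\tag{2.7}$$
Therefore
$$E(r,H)=C_0\,r^{l-1}\int_{|\lambda|=1}\varphi_{r\lambda}(H)P(r\lambda)\,d\lambda$$
is holomorphic in $\operatorname{Re}r>0$. By (F1),
$$|E(r,H)|\lesssim_\varepsilon\varphi_0(H)\,|r|^{\nu-1}(1+|r|)^{n-\nu}e^{|r||H|}\qquad(|\arg r|\le\tfrac\pi2-\varepsilon).\tag{2.8}$$

For $r>0$, the symmetry $\lambda\mapsto-\lambda$ shows that $E(r,H)$ is real. If $\lambda$ is real and $|\lambda||H|\le1$, then (F1) gives $\operatorname{Re}\varphi_\lambda(H)\ge(\cos1)\varphi_0(H)$. Hence
$$E(r,H)\asymp\varphi_0(H)\,r^{\nu-1}(1+r)^{n-\nu}\qquad(r>0,\ r|H|\le1).\tag{2.9}$$

**Lemma 2.1.** Let $\mathcal F$ be a locally uniformly bounded family of holomorphic functions on a connected open set $\Omega\supset[1,2]$. If $\inf_{f\in\mathcal F}|f(z_0)|>0$ for some $z_0\in\Omega$, then $\inf_{f\in\mathcal F}\int_1^2|f|>0$.

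*Proof.* Otherwise Montel's theorem gives a holomorphic limit that vanishes on $[1,2]$ but not at $z_0$. ∎

## 3. Positive spherical functions

For $\mu,H\in\mathfrak a^+$, put
$$u_\mu(H)=\delta(H)^{1/2}e^{-\mu(H)}\varphi_{-i\mu}(H).$$
Define $\xi_H\in\mathfrak a^+$ by $\alpha(\xi_H)=\min(1,\alpha(H))$ for $\alpha\in\Pi$, and let $\widehat H=H+\xi_H$. For every positive root $\beta$,
$$\beta(\xi_H)\le\beta(H),\qquad\beta(\xi_H)\asymp\min(1,\beta(H)).\tag{3.1}$$

**Lemma 3.1.** We have $u_\mu(H)\lesssim u_\mu(\widehat H+Y)$, uniformly in $\mu,H\in\mathfrak a^+$ and $Y\in\overline{\mathfrak a^+}$.

*Proof.* Set $U_w(H)=\delta(H)^{1/2}e^{-\mu(H)}G_\mu(wH)>0$, so that $u_\mu$ is the average of the $U_w$. Apply (F5) at the point $wH$ in the direction $w\xi$. Use $(1-e^{-2x})^{-1}=\frac12(1+\coth x)$ and
$$\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha(w\xi)\coth\alpha(wH)=\partial_\xi\log\delta(H)^{1/2}.$$
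The result is
$$\partial_\xi U_w=-a_wU_w+\sum_{\alpha\in\Sigma^+}b_{\alpha,w}U_{s_\alpha w},\tag{3.2}$$
where
$$a_w=\langle\mu,\xi-w\xi\rangle,\qquad b_{\alpha,w}=\frac{m_\alpha\,\alpha(w\xi)}{1-e^{-2\alpha(wH)}}.$$

Let $\xi\in\overline{\mathfrak a^+}$. Then $b_{\alpha,w}\ge0$, because the signs of its numerator and denominator are both determined by that of the root $w^{-1}\alpha$. Write $H'\preceq H$ if $H-H'\in\overline{\mathfrak a^+}$. Since $a_1=0$, the function $U_1$ is increasing for $\preceq$. We also have
$$a_{s_\alpha w}-a_w=2\alpha(\mu)\alpha(w\xi)/|\alpha|^2\ge0\qquad\text{if }w^{-1}\alpha>0.\tag{3.3}$$

Now take $\xi=\xi_H$, and consider (3.2) on the segment $H_s=H+s\xi_H$, $-\frac12\le s\le1$. By (3.1), $1-e^{-2\beta(H_s)}\asymp\beta(\xi_H)$ for all $\beta\in\Sigma^+$. So on this segment
$$0\le b_{\alpha,w}\le C,\qquad\text{and}\qquad b_{\alpha,w}\ge c>0\ \text{ if }w^{-1}\alpha>0.$$
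We treat large and small $a_w$ separately, with a threshold $\Lambda$ to be fixed.

*Case $a_w>\Lambda$.* We have $\frac d{ds}U_w(H_s)\le-\Lambda U_w(H_s)+C'u_\mu(H_s)$. Integration over $[-\frac12,0]$ gives
$$U_w(H)\le\big(|W|e^{-\Lambda/2}+C'/\Lambda\big)\max_{-1/2\le s\le0}u_\mu(H_s).$$
Fix $\Lambda$, depending only on $G$, so that the first factor is at most $\frac12$.

*Case $a_w\le\Lambda$.* A reduced expression of $w$ gives a chain $1=w_0,\dots,w_p=w$ with $p\le d$ and $w_{j+1}=s_{\alpha_j}w_j$, where $\alpha_j\in\Pi$ and $w_j^{-1}\alpha_j>0$. By (3.3), $a_{w_j}\le\Lambda$ for all $j$. The positive functions $f_j(s)=e^{\Lambda s}U_{w_j}(H_s)$ therefore satisfy $f_p'\ge0$, and $f_j'\ge cf_{j+1}$ for $j<p$. Successive integration gives $f_0(1)\ge c^pf_p(0)/p!$. Thus $U_w(H)\lesssim U_1(\widehat H)$.

Averaging over $w$, we obtain
$$u_\mu(H)\le C''U_1(\widehat H)+\tfrac12\max_{-1/2\le s\le0}u_\mu(H+s\xi_H).\tag{3.4}$$
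Let $u^*=\sup\{u_\mu(H'):H'\in\mathfrak a^+,\ H'\preceq H\}$. It is finite, because this set of $H'$ is bounded and $u_\mu$ is continuous on $\overline{\mathfrak a^+}$. If $H'\preceq H$, then $\widehat{H'}\preceq\widehat H$. Applying (3.4) to each such $H'$ gives $u^*\le C''U_1(\widehat H)+\frac12u^*$. Hence
$$u_\mu(H)\le2C''U_1(\widehat H)\le2C''U_1(\widehat H+Y)\le2C''|W|\,u_\mu(\widehat H+Y).\qquad∎$$

For $J\subset\Pi$, let $\Sigma_J$ be the set of roots in the span of $J$.

**Proposition 3.2.** For all $\mu,H\in\mathfrak a^+$ and all $J\subset\Pi$,
$$\varphi_{-i\mu}(H)\lesssim e^{\mu(H)}\varphi_0(H)\prod_{\alpha\notin\Sigma_J}\frac{q_\alpha(1/\alpha(H))}{q_\alpha(\alpha(\mu))}.$$

*Proof.* By continuity, we may take $\mu$ outside any countable union of hyperplanes.

An index $J$ will denote objects attached to the standard Levi subgroup with root system $\Sigma_J$. Its spherical functions are products of a spherical function of its semisimple part and an exponential on $J^\perp$. So (F1)–(F3) and (2.4) hold for it too.

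Define $Y$ by $\alpha(Y)=0$ for $\alpha\in J$ and $\alpha(Y)=1$ for $\alpha\in\Pi\setminus J$. By (F3),
$$u_\mu(H')=\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha(H')})^{m_\alpha/2}\sum_{w,\eta}\mathbf c(-iw\mu)\Gamma_\eta(w\mu)e^{\langle w\mu-\mu-\eta,H'\rangle}.$$
Put $H'=\widehat H+sY$ and let $s\to\infty$. We have $\langle w\mu-\mu-\eta,Y\rangle\le0$, with equality exactly when $w\in W_J$ and $\eta\in\mathbb Z_{\ge0}J$. By dominated convergence, only these terms survive.

For such $\eta$, the recursion in (F3) involves only roots $\alpha\in\Sigma_J$, and for these $\langle\rho,\alpha\rangle=\langle\rho_J,\alpha\rangle$. Hence $\Gamma_\eta=\Gamma_\eta^J$. The group $W_J$ permutes $\Sigma_0^+\setminus\Sigma_J$. So for $w\in W_J$, (F2) gives
$$\mathbf c(-iw\mu)=C_J\,\mathbf c_J(-iw\mu)\prod_{\alpha\notin\Sigma_J}c_\alpha(\alpha(\mu)).$$
Consequently
$$\lim_{s\to\infty}u_\mu(\widehat H+sY)=C_J\,u_\mu^J(\widehat H)\prod_{\alpha\notin\Sigma_J}c_\alpha(\alpha(\mu)).$$

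By (F1), $u_\mu^J\le\delta_J^{1/2}\varphi_0^J$. Also $\alpha(\widehat H)\asymp\alpha(H)$ for every positive root. Lemma 3.1, (F2) and (2.4) for the Levi subgroup now give
$$u_\mu(H)\lesssim\prod_{\alpha\in\Sigma_J}q_\alpha(1/\alpha(H))^{-1}\prod_{\alpha\notin\Sigma_J}q_\alpha(\alpha(\mu))^{-1}.$$
Dividing by (2.4) for $G$ finishes the proof. ∎

**Proposition 3.3.** For all $t>0$ and $H\in\overline{\mathfrak a^+}$,
$$I(t,H):=\int_{\mathfrak a}e^{-t|\mu|^2}\varphi_{-i\mu}(H)P(\mu)\,d\mu\lesssim Q(t,H)\,e^{|H|^2/(4t)}.$$

*Proof.* By continuity, assume $H\in\mathfrak a^+$. By $W$-invariance, it suffices to integrate over $\mathfrak a^+$. Take $J=\{\alpha\in\Pi:\alpha(H)\le\sqrt t\}$. A positive root then satisfies $\alpha(H)\lesssim\sqrt t$ if $\alpha\in\Sigma_J$, and $\alpha(H)>\sqrt t$ otherwise.

Write $\mu=H/(2t)+y/\sqrt t$. Then $-t|\mu|^2+\mu(H)=|H|^2/(4t)-|y|^2$, and
$$\alpha(\mu)\lesssim(1+|y|)\,t^{-1/2}\quad(\alpha\in\Sigma_J),\qquad\alpha(\mu)\lesssim(1+|y|)\,\alpha(H)/t\quad(\alpha\notin\Sigma_J).$$
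Use Proposition 3.2 and $P(\mu)\asymp\prod_\alpha q_\alpha(\alpha(\mu))^2$. The Gaussian $e^{-|y|^2}$ absorbs the powers of $1+|y|$, so
$$I(t,H)\lesssim\varphi_0(H)e^{|H|^2/(4t)}t^{-l/2}\prod_{\alpha\in\Sigma_J}q_\alpha(t^{-1/2})^2\prod_{\alpha\notin\Sigma_J}q_\alpha\Big(\frac{\alpha(H)}t\Big)q_\alpha\Big(\frac1{\alpha(H)}\Big).$$

Put $x=\alpha(H)$. The two kinds of factor are, respectively,
$$t^{-1}\big(1+2t^{-1/2}+t^{-1}\big)^{n_\alpha/2-1}\qquad\text{and}\qquad t^{-1}\Big(1+\frac1x+\frac{1+x}t\Big)^{n_\alpha/2-1}.$$
In the first case $x/t\lesssim t^{-1/2}\le1+1/t$. In the second case $1/x<t^{-1/2}\le1+1/t$. So in both cases the factor is comparable to $t^{-1}(1+(1+x)/t)^{n_\alpha/2-1}$. Since $l/2+d=\nu/2$, the claim follows. ∎

## 4. Proof of Theorem 4

**Continuation.** For $|\arg z|<\pi$, define
$$p_z(H)=\int_{e^{-i\theta}(0,\infty)}e^{-zr^2}E(r,H)\,dr,\qquad|\theta|<\tfrac\pi2,\quad|\arg z-2\theta|<\tfrac\pi2.\tag{4.1}$$
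The admissible $\theta$ form an interval containing $\frac12\arg z$. By (2.8) and Cauchy's theorem, the integral converges and does not depend on $\theta$. It is holomorphic in $z$ and equals the heat kernel for $z>0$. In particular $p_{\bar z}=\overline{p_z}$.

Fix $\Theta\in(\frac\pi2,\pi)$; constants may now depend on $\Theta$. With principal branches, $Q(z,H)$ is holomorphic and has no zeros in $|\arg z|<\pi$. For $|\arg z|\le\Theta$ it satisfies $|Q(z,H)|\asymp Q(|z|,H)$. We must therefore bound
$$f_H(z)=e^{|H|^2/(4z)}\,p_z(H)/Q(z,H)$$
in the sector $0\le\arg z\le\Theta$, uniformly in $H$.

**The boundary rays.** On $\arg z=0$, the bound is (2.3).

On $\arg z=\Theta$, choose $\theta=\Theta-\frac\pi2$ in (4.1). This is admissible, because $\arg z-2\theta=\frac\pi2-\theta$. We have $\operatorname{Re}(ze^{-2i\theta})=|z|\sin\theta$. By (F1), $|\varphi_{e^{-i\theta}\lambda}|\le\varphi_{-i\lambda\sin\theta}$ for $\lambda\in\mathfrak a$. By (2.7) and the substitution $\mu=\lambda\sin\theta$,
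$$|p_z(H)|\lesssim\int_{\mathfrak a}e^{-|z||\lambda|^2\sin\theta}\varphi_{-i\lambda\sin\theta}(H)P(\lambda)\,d\lambda\lesssim I\Big(\frac{|z|}{\sin\theta},H\Big).$$
Proposition 3.3 bounds this by a constant times $Q(|z|,H)\exp\big(|H|^2\sin\theta/(4|z|)\big)$. Since $\cos\Theta=-\sin\theta$, the exponential equals $|e^{-|H|^2/(4z)}|$ exactly.

Thus $|f_H|\le C$ on both rays, with $C$ independent of $H$.

**The interior.** Take $\theta=\frac12\arg z$ in (4.1). Using (2.8) and $s|H|\le\frac12|z|s^2+|H|^2/(2|z|)$, we get
$$|p_z(H)|\lesssim|z|^{-\nu/2}(1+1/|z|)^{n/2}e^{|H|^2/(2|z|)}.$$
Hence $|f_H(z)|\le C_He^{C_H/|z|}$ for some constant $C_H$ depending on $H$. So $z\mapsto f_H(1/z)$ is bounded near $0$ and has order at most one in a sector of opening $\Theta<\pi$. By the Phragmén–Lindelöf theorem, it is bounded by its supremum on the boundary rays. Thus $|f_H|\le C$ throughout the sector.

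**Sharpness.** Apply Lemma 2.1 to the functions $z\mapsto f_H(iTz)$ on $\{|\arg(iz)|<\pi\}$, with $z_0=-i$. The hypothesis at $z_0$ is the lower bound in (2.3). This gives $\int_T^{2T}|p_{it}(H)|dt\gtrsim TQ(T,H)$. ∎

## 5. Proof of Theorem 1

For $H\ne0$ and $\zeta>0$, the kernel of $(D^2+\zeta^2)^{-1}$ is
$$\mathcal R(\zeta,H)=\int_0^\infty e^{-\zeta^2t}p_t(H)\,dt.$$
Put $B(\zeta,H)=e^{\zeta|H|}\mathcal R(\zeta,H)$.

**Proposition 5.1.** The function $B(\cdot,H)$ extends holomorphically to $|\arg\zeta|<\frac{3\pi}4$. For $|\arg\zeta|\le\frac{2\pi}3$ and $|\zeta||H|\ge\frac12$,
$$|B(\zeta,H)|\lesssim|\zeta|^{-1}M(|\zeta|,H).$$
For real $\zeta\ge1/|H|$, the reverse inequality also holds.

*Proof.* Let $g(z)=ze^{|H|^2/(4z)}p_z(H)$ and $\tau(\sigma)=(\sigma+\sqrt{1+\sigma^2})^2$. Substitute $t=\frac{|H|}{2\zeta}\tau(\sigma)$. Since $\tau+1/\tau=2+4\sigma^2$, we obtain for $\zeta>0$
$$B(\zeta,H)=2\int_{\mathbb R}e^{-2\zeta|H|\sigma^2}\,g\Big(\frac{|H|}{2\zeta}\tau(\sigma)\Big)\frac{d\sigma}{\sqrt{1+\sigma^2}}.\tag{5.1}$$

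Let $|\gamma|<\frac\pi4$ and $\sigma\in e^{-i\gamma}[0,\infty)$. Then $\sigma$ and $\sqrt{1+\sigma^2}$ both lie in the sector $|\arg|\le|\gamma|$, and so does their sum. Since $\tau(-\sigma)=1/\tau(\sigma)$, on the whole line $e^{-i\gamma}\mathbb R$ we have
$$|\arg\tau|\le2|\gamma|,\qquad|\tau|^{\pm1}\lesssim(1+|\sigma|)^2,\qquad|1+\sigma^2|\ge1.$$
By Theorem 4, the integral (5.1) taken over $e^{-i\gamma}\mathbb R$ converges and is holomorphic in $\zeta$ when
$$|\arg\zeta-2\gamma|<\tfrac\pi2,\qquad|\arg\zeta|+2|\gamma|<\pi.$$
For fixed $\zeta$, these $\gamma$ form an interval, and by Cauchy's theorem the integral does not depend on $\gamma$. The choice $\gamma=\frac16\arg\zeta$ is admissible whenever $|\arg\zeta|<\frac{3\pi}4$. This gives the continuation.

Now let $|\arg\zeta|\le\frac{2\pi}3$. With this $\gamma$, the two angles above are at most $\frac{4\pi}9$ and $\frac{8\pi}9$. Put $t_0=|H|/|\zeta|$. Since $Q$ is moderate and $|\zeta||H|\ge\frac12$, Theorem 4 gives
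$$|B(\zeta,H)|\lesssim t_0Q(t_0,H)\int_{\mathbb R}e^{-c|\zeta||H|s^2}(1+|s|)^Cds\lesssim\frac{t_0Q(t_0,H)}{(|\zeta||H|)^{1/2}}.$$
By (2.5), the right side is comparable to $|\zeta|^{-1}M(|\zeta|,H)$.

For real $\zeta\ge1/|H|$, the integrand in (5.1) is positive. Restricting to $|\sigma|\le(\zeta|H|)^{-1/2}$ and using (2.3) gives the lower bound. ∎

**Stone's formula.** For $\zeta>0$, and hence by continuation for $\operatorname{Re}\zeta>0$,
$$\mathcal R(\zeta,H)=\int_0^1e^{-\zeta^2t}p_t(H)\,dt+e^{-\zeta^2}\int_0^\infty\frac{e^{-s^2}E(s,H)}{s^2+\zeta^2}\,ds.$$
Let $\zeta^2=-r^2-i\varepsilon$ with $r>0$ and $\varepsilon\downarrow0$, so that $\zeta\to-ir$. The left side converges by Proposition 5.1. The first integral has a real limit, since $p_t(H)$ is bounded on $(0,1]$ for $H\neq0$. The imaginary part of the second integral is a Poisson integral, and it tends to $\frac\pi{2r}e^{-r^2}E(r,H)$. Thus
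$$E(r,H)=\operatorname{Re}\big(e^{ir|H|}b_\infty(r,H)\big),\qquad b_\infty(r,H):=\frac{2r}{\pi i}B(-ir,H).\tag{5.2}$$
By Proposition 5.1, $b_\infty(\cdot,H)$ is holomorphic in $-\frac\pi6<\arg r<\frac{7\pi}6$, and there
$$\begin{aligned}|b_\infty(r,H)|&\lesssim M(|r|,H)&&(|r||H|\ge\tfrac12),\\ |b_\infty(iR,H)|&\asymp M(R,H)&&(R|H|\ge1).\end{aligned}\tag{5.3}$$

**Part (a).** Take a smooth real function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$b(r,H)=\chi(r|H|)e^{-ir|H|}E(r,H)+\big(1-\chi(r|H|)\big)b_\infty(r,H),$$
omitting the second term if $H=0$. Then $E=\operatorname{Re}(e^{ir|H|}b)$.

Consider the disc with centre $r$ and radius $r/4$. If $r|H|\le2$, then $e^{-iz|H|}E(z,H)$ is $O(M(r,H))$ on this disc, by (2.6) and (2.8). If $r|H|\ge1$, then $b_\infty(z,H)$ is $O(M(r,H))$ on it, by (5.3). Cauchy's estimates and the Leibniz rule give $|\partial_r^jb|\le C_jr^{-j}M$.

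**Part (b).** Since $M$ is moderate and (a) holds, it suffices to show that
$$\int_1^2|E(Rx,H)|\,dx\gtrsim M(R,H).$$
Put $N=R|H|$.

Suppose first that $N\ge1$, and let $f(z)=b_\infty(Rz,H)/M(R,H)$ on the domain $\{|z|>\frac12,\ -\frac\pi6<\arg z<\frac{7\pi}6\}$. By (5.3), Lemma 2.1 applies to these functions with $z_0=i$. So $\int_1^2|f|^2\ge c>0$ uniformly. Moreover, $f$ and $f'$ are uniformly bounded on $[1,2]$. By (5.2) and one integration by parts,
$$\int_1^2\frac{E(Rx,H)^2}{M(R,H)^2}\,dx=\frac12\int_1^2|f|^2dx+\frac12\operatorname{Re}\int_1^2e^{2iNx}f^2dx\ge\frac c2-\frac CN.$$
This is at least $c/4$ when $N\ge N_0$, for some $N_0\ge1$ depending only on $G$. Since $|E(Rx,H)|\lesssim M(R,H)$, the required $L^1$ bound follows for $N\ge N_0$.

For $N\le N_0$, use instead the functions $f(z)=E(Rz,H)/M(R,H)$ on $\operatorname{Re}z>0$. They are locally uniformly bounded, by (2.6) and (2.8). By (2.9), $f(1/N_0)\gtrsim1$. Lemma 2.1 finishes the proof. ∎

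## 6. Proofs of Theorems 2 and 3

By (2.2),
$$M(r,H)\asymp e^{-\rho(H)}\frac{r^{l-1}}{(1+r|H|)^{(l-1)/2}}\prod_\alpha q_\alpha(y_\alpha),\qquad y_\alpha=\frac{r^2(1+\alpha(H))}{1+r|H|}.\tag{6.1}$$
We have $y_\alpha\lesssim r(1+r)$ and $q_\alpha(r(1+r))\asymp r(1+r)^{n_\alpha-1}$. Hence
$$M(r,H)\lesssim e^{-\rho(H)}\,\frac{r^{l+d-1}(1+r)^{n-l-d}}{(1+r|H|)^{(l-1)/2}}.\tag{6.2}$$

Call a smooth function $h$ an *$R$-bump* if it is supported in $[R/2,2R]$ and $|h^{(j)}|\le R^{-j}$ for $j\le2\nu$. Insert Theorem 1(a) in (1.1) and integrate by parts $0$ or $2\nu$ times. The kernel $k$ of $e^{itD}h(D)$ then satisfies
$$|k(H)|\lesssim R\,M(R,H)\big(1+R\big||H|-|t|\big|\big)^{-2\nu}.\tag{6.3}$$

### Proof of Theorem 2

By (6.2) at $H=0$, the hypothesis makes (1.1) absolutely convergent. Inequality (1.5) then follows from (1.4) and (6.2).

If $m\in C_c^\infty(0,\infty)$, then $e^{\rho(H)}k_m(H)\to0$ by (6.2) and (6.3) with $t=0$. Such $m$ are dense in $L^1(r^{l+d-1}(1+r)^{n-l-d}dr)$. So (1.5) extends this limit to all admissible $m$.

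For the converse, let $r$ be a Lebesgue point of $v$, and take $H=\rho/(r|\rho|)$. Test the hypothesis on $m=\mathbf 1_{[r-\varepsilon,r+\varepsilon]}$, divide by $\varepsilon$, and let $\varepsilon\to0$. By (1.2), (2.2) and (2.9),
$$r^{l-1}v(r)\gtrsim e^{\rho(H)}E(r,H)\asymp(1+1/r)^dr^{\nu-1}(1+r)^{n-\nu}=r^{l+d-1}(1+r)^{n-l-d}.\qquad∎$$

### Proof of Theorem 3

Put $T=1+|t|$ and $u=\big||H|-|t|\big|$. Take a smooth partition of unity $1=\sum_{R\in2^{\mathbb Z}}\beta(r/R)$ on $(0,\infty)$, with $\beta$ supported in $[\frac12,2]$. Each $\beta(r/R)\psi(r)$ is $O((1+R)^{-\kappa})$ times an $R$-bump.

**Upper bound in (a).** We have
$$2(1+R|H|)(1+Ru)\ge1+R(|H|+|t|)\ge\min(1,R)\,(T+|H|).$$
Summing (6.3) over $R$ and using (6.2), we obtain
$$e^{\rho(H)}|k_t(H)|\lesssim(T+|H|)^{-\frac{l-1}2}\Big(\sum_{R\le1}\frac{R^{(\nu+1)/2}}{(1+Ru)^{\nu}}+\sum_{R>1}\frac{R^{n-\kappa}}{(1+u)^\nu}\Big).$$
Since $\nu\ge3$ and $\kappa>n$, the bracket is $O((1+u)^{-(\nu+1)/2})$. This is the pointwise bound, and (1.2) gives the upper bound for $\|k_t^L\|_\infty$.

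**Upper bound in (b).** Write $\|k\|_*=\int_G|k|\varphi_0\,dg$, which is the relevant norm by (1.2). By (2.1) and (2.2),
$$e^{-\rho(H)}\varphi_0(H)\delta(H)\lesssim(1+|H|)^d\Big(\frac{|H|}{1+|H|}\Big)^{n-l}\le|H|^d.\tag{6.4}$$
For $R\le1$, combine this with (6.2). For $R\ge1$, combine it with (6.1) and the bound $q_\alpha(y_\alpha)\lesssim(R(1+|H|)/|H|)^{n_\alpha/2}$. With $s=|H|$, we get
$$M(R,H)\varphi_0(H)\delta(H)\,s^{l-1}\lesssim\begin{cases}(Rs)^{(\nu-1)/2},&R\le1,\\ R^{(n-1)/2}(1+s)^{(\nu-1)/2},&R\ge1.\end{cases}$$
Now integrate (6.3) in polar coordinates. For an $R$-bump $h$, the kernel $k$ of $e^{itD}h(D)$ satisfies
$$\|k\|_*\lesssim\begin{cases}(1+R|t|)^{(\nu-1)/2},&R\le1,\\ R^{(n-1)/2}(1+|t|)^{(\nu-1)/2},&R\ge1.\end{cases}\tag{6.5}$$

Decompose
$$e^{itr}\psi(r)=\psi(0)e^{-T^2r^2}+\sum_R\beta(r/R)\big(e^{itr}\psi(r)-\psi(0)e^{-T^2r^2}\big).\tag{6.6}$$
The heat kernel $p_{T^2}$ is positive and its spherical transform at $0$ equals $1$. So $\|p_{T^2}\|_*=1$.

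The difference in parentheses vanishes at $r=0$, and its $j$-th derivative is $O(T^j)$. For $R\le1/T$, the summand is therefore $O(RT)$ times an $R$-bump. By (6.5) with $t=0$, these terms contribute $O(1)$.

For $R>1/T$, treat the two parts of the summand separately. The Gaussian part is $O((RT)^{-n})$ times an $R$-bump. These parts contribute at most a constant times $\sum_{R>1/T}(RT)^{-n}(1+R)^{(n-1)/2}=O(1)$. The oscillating parts contribute at most a constant times
$$\sum_{1/T<R\le1}(RT)^{(\nu-1)/2}+T^{(\nu-1)/2}\sum_{R>1}R^{(n-1)/2-\kappa}\lesssim T^{(\nu-1)/2}.$$

The series (6.6) converges boundedly on $(0,\infty)$, so the corresponding operators converge strongly on $L^2$. The kernels therefore sum to $k_t$ in the norm $\|\cdot\|_*$, and $\|k_t\|_*\lesssim T^{(\nu-1)/2}$.

**Lower bounds.** Choose $h\in C_c^\infty(0,\infty)$ such that
$$c_\psi:=\int_0^\infty\psi(r)\overline{h(r)}E(r,0)\,dr\ne0.$$
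Let $g_t$ be the kernel of $e^{itD}h(D)$. Since $M(1,H)\asymp\varphi_0(H)(1+|H|)^{-(\nu-1)/2}$ and $T\le(1+|H|)(1+u)$, estimate (6.3) gives
$$|g_t(H)|\lesssim T^{-(\nu-1)/2}\varphi_0(H)(1+u)^{-\nu}.\tag{6.7}$$
Plancherel's formula, applied to (6.6) term by term, gives $\int_Gk_t\,\overline{g_t}\,dg=c_\psi$ for every $t$. The termwise application is justified because $|g_t|\lesssim\varphi_0$ and the series converges in $\|\cdot\|_*$.

By (6.7), $|c_\psi|\lesssim T^{-(\nu-1)/2}\|k_t\|_*$. This is the lower bound in (b).

Finally, (1.2), (6.4) and (6.7) give
$$|c_\psi|\lesssim\|k_t^L\|_\infty\,T^{-\frac{\nu-1}2}\int_0^\infty\frac{s^{d+l-1}\,ds}{(1+|s-|t||)^{\nu}}\lesssim\|k_t^L\|_\infty\,T^{\frac{l-1}2},$$
because $\nu>d+l$. This is the lower bound in (a). ∎
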